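\documentclass[letterpaper,11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\el}{EL}

\begin{document}

\title[Intersections of balls in Teichm\"uller space]{Intersections of balls in Teichm\"uller space:\\ circumcenters and universality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study finite intersections of balls of a given radius in the Teichm\"uller metric. In real dimension $2$ they are disks. In genus $g\geq 2$, and at every radius, they realize the homotopy type of every finite complex in $\RR^{2g-2}$. Similar statements hold with marked points and for polygons with at least six sides. We also show that three points can have more than one circumcenter as soon as the complex dimension is at least $2$.
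\end{abstract}

\maketitle

\section{Introduction}

Fix a compact oriented surface $\Sigma$, possibly with boundary, and a finite set $P$ of marked points on it. The Teichm\"uller space $\T(\Sigma,P)$, with its Teichm\"uller metric $d$, is a proper metric space in which any two points are joined by exactly one geodesic. We write $\T_{g,n}$ when $\Sigma$ is closed of genus $g$ and $|P|=n$, and $\PP_n$ when $\Sigma$ is a disk with $n$ marked points on its boundary. Thus $\PP_5$ and $\PP_6$ are the spaces of pentagons and hexagons. Balls are open unless stated otherwise. A \emph{circumcenter} of a finite set is the center of a smallest closed ball containing it, and the radius of that ball is the \emph{circumradius}.

In a simply connected complete Riemannian manifold $M$ of non-positive curvature, the strict convexity of balls has three familiar consequences:
\begin{enumerate}
\item every non-empty finite intersection of balls is contractible;
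\item finitely many balls have a common point provided that any $\dim M+1$ of them do (Helly's theorem);
\item every finite set has a unique circumcenter.
\end{enumerate}
The last one gives a fixed point for any finite group of isometries, namely the circumcenter of an orbit. Kravetz \cite{Kravetz} claimed that the Teichm\"uller metric is negatively curved, and deduced a solution of the Nielsen realization problem. Masur \cite{Masur} disproved the curvature claim. Much later, Lenzhen and Rafi \cite{LR} showed that balls are quasi-convex, and Fortier Bourque and Rafi \cite{FBR} showed that some balls are not convex. In the positive direction, Chen, Chernov, Flores, Fortier Bourque, Lee and Yang \cite{Toy} exhausted the spaces of pentagons and of punctured triangles by compact convex sets, and conjectured that $\PP_6$ has such an exhaustion too.

These results leave (1)--(3) undecided, because those statements do not mention geodesics. They would still hold if Teichm\"uller balls were strictly convex in some other geometry. Hyperbolic length behaves in just this way: it is not convex along Teichm\"uller geodesics \cite{LR}, but it is convex along earthquakes \cite{Ker83} and Weil--Petersson geodesics \cite{Wolpert}, and this is how Nielsen's problem was solved.

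We show that all three statements fail, at arbitrarily small scales, and that the topology of intersections of balls is arbitrary. Let $\T$ and $k\geq 1$ be as in one of the following cases:
\begin{enumerate}[(i)]
\item $\T=\T_{0,n}$ with $n\geq 5$, and $k=n-4$;
\item $\T=\T_{g,n}$ with $g\geq 1$ and $3g-3+n\geq 2$, and $k=2g-2+\lfloor n/2\rfloor$;
\item $\T=\PP_n$ with $n\geq 6$, and $k=\lfloor n/2\rfloor-2$.
\end{enumerate}
The list contains every space $\T_{g,n}$ or $\PP_n$ of real dimension greater than $2$.

\begin{thm}\label{thm:universal}
For every $r>0$, every finite simplicial complex in $\RR^k$ is homotopy equivalent to the intersection of finitely many balls of radius $r$ in $\T$.
\end{thm}

For instance, every finitely presented group is the fundamental group of an intersection of balls of radius $r$ in the single space $\T_{4,0}$. The number $k$ cannot be taken larger than the complex dimension of $\T_{g,n}$ (Subsection \ref{sub:limits}), so in case (i) it is within $1$ of the best possible value.

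The theorem rules out any hidden convexity of balls.

\begin{cor}
For any $r>0$, there is no way to choose a path between each pair of points of $\T$ so that every ball of radius $r$ contains the path between any two of its points.
\end{cor}

\begin{proof}
Such a choice would make every intersection of balls of radius $r$ connected. Apply Theorem \ref{thm:universal} to a complex consisting of two points.
\end{proof}

The same construction shows that no form of Helly's theorem holds.

\begin{thm}\label{thm:helly}
For every $r>0$ and every integer $s$, there are finitely many balls of radius $r$ in $\T$ with empty intersection, any $s$ of which have a common point.
\end{thm}

It also applies to the extremal length $\el$. For hyperbolic length, the sets in the next statement are always contractible or empty \cite{Wolpert}.

\begin{thm}\label{thm:el}
In cases \emph{(i)} and \emph{(ii)}, every finite simplicial complex in $\RR^k$ is homotopy equivalent to a set of the form
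$$\{Z\in\T : \el(\alpha_i,Z)<c_i \text{ for } i=1,\dots,s\},$$
where the $\alpha_i$ are simple closed curves and the $c_i$ are positive numbers.
\end{thm}

We turn to circumcenters. Two points have only one, their midpoint.

\begin{thm}\label{thm:three}
Let $3g-3+n\geq 2$ and let $I\subset(0,\infty)$ be a non-empty open interval. Then there are three points in $\T_{g,n}$ with circumradius in $I$ that have more than one circumcenter.
\end{thm}

The circumcenter approach to the Nielsen problem fails in every genus, even for orbits that start arbitrarily close to the fixed point.

\begin{thm}\label{thm:orbit}
For every $g\geq2$ there is a finite group $G$ of mapping classes with a unique fixed point $Y\in\T_{g,0}$ and the following property. For every $r>0$, the sphere of radius $r$ about $Y$ contains a $G$-orbit none of whose circumcenters is fixed by $G$.
\end{thm}

By contrast, nothing of the sort happens in the two spaces studied in \cite{Toy}.

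\begin{prop}\label{prop:two}
If $\T(\Sigma,P)$ has real dimension $2$, then every finite set has a unique circumcenter, and every non-empty finite intersection of balls of equal radius is homeomorphic to a disk.
\end{prop}

The proofs of the theorems all start from a \emph{saddle}: a critical point of the distance to the farthest of several points, with directions in which that distance decreases to second order. The closest earlier work is on minimal surfaces. Following Markovi\'c \cite{Markovic}, Markovi\'c, Sagman and Smillie \cite{MSS} showed that a sum of three extremal length functions can have a critical point which is not a minimum. This is an analogue of a saddle with centers at infinity. At small radius there is a new obstacle, since one expects a sphere of radius $r$ to have curvature of order $1/r$. We get around it by showing that Teichm\"uller spheres have certain directions in which they agree to second order with level sets that do not depend on $r$ (Proposition \ref{prop:flat}). This is dual to the failure of smoothness of the norm on quadratic differentials, which goes back to Royden \cite{Royden}. To pass from saddles to arbitrary topology we use the lifting of round balls to a paraboloid, a standard device in computational geometry \cite{ES}.

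\section{Preliminaries}

We collect the facts about the distance function that we need, and then define saddles. See \cite{Hubbard} for background.

\subsection{Teichm\"uller maps}

We use the normalization $d=\frac12\log K$. A Beltrami coefficient $\mu$ on $Y$ with $\|\mu\|_\infty<1$ determines a point $[\mu]$ of Teichm\"uller space, which depends smoothly on $\mu\in L^\infty$. A quadratic differential $q$ on $Y$, with at most simple poles at the marked points and real along the boundary, determines the covector $\mu\mapsto\re\int\mu q$. This identifies the cotangent space at $Y$ with the space of such differentials, and we give it the norm $\|q\|=\int|q|$.

If $X\neq Y$, the Teichm\"uller map $X\to Y$ is a horizontal stretch in the natural coordinates of quadratic differentials on $X$ and $Y$. The one on $Y$, scaled to have norm $1$, is the \emph{terminal differential}.

\subsection{Covering constructions}\label{sub:cover}

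We use two smooth isometric embeddings, both instances of \cite[Section 2.5]{Toy}. The first is doubling across the boundary, which embeds $\PP_n$ in $\T_{0,n}$, for example. The second is
$$\T_{0,m}\longrightarrow\T_{g,n},\qquad g\geq1,\quad m=2g+2+\lfloor n/2\rfloor.$$
To define it, take the double cover of the sphere branched over $2g+2$ of the $m$ marked points. Mark both preimages of each of the other marked points and, if $n$ is odd, one ramification point. In both cases Teichm\"uller maps lift to Teichm\"uller maps, and a terminal differential is replaced by half of its pullback.

\subsection{Derivatives of the distance}

Write $h_X=d(X,\cdot)$, and write $D$ for the differential.

\begin{thm}[Earle \cite{Earle}, Rees \cite{Rees}]\label{thm:rees}
The function $d$ is of class $C^2$ on the complement of the diagonal in $\T_{g,n}\times\T_{g,n}$. At a point $Y\neq X$, the covector $Dh_X$ is given by the terminal differential of the Teichm\"uller map $X\to Y$.
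\end{thm}

By doubling, the same is true for surfaces with boundary. Together with Teichm\"uller's theorem, this gives the following. For each unit covector $\xi$ at a point $Y$ and each $s>0$, there is a unique point $X=X(\xi,s)$ with
$$h_X(Y)=s\quad\text{and}\quad Dh_X=\xi\ \text{ at }Y.$$
It depends continuously on $s$ and on $\xi$ in the unit cotangent bundle. The points $X(\xi,s)$ and $X(\xi',s)$, for $\xi$ and $\xi'$ based at $Y$, are at distance $2s$ if and only if $\xi'=-\xi$. In that case the closed balls of radius $s$ around them meet only at $Y$.

\subsection{Saddles}\label{sub:saddles}

A \emph{saddle} of radius $r$ and index $k\geq1$ consists of a point $Y$, points $X_0,\dots,X_p$ at distance $r$ from $Y$, and a $k$-dimensional subspace $V$ of the tangent space at $Y$. The functions $h_j=h_{X_j}$ are required to satisfy three conditions at $Y$:
\begin{itemize}
\item there is a relation $\sum_j a_jDh_j=0$ with all $a_j>0$, and every linear relation between the $Dh_j$ is a multiple of it;
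\item each $Dh_j$ vanishes on $V$;
\item the Hessian of $\sum_j a_jh_j$ is negative definite on $V$.
\end{itemize}
The Hessian is well defined because $Y$ is a critical point of the sum. The embeddings of Subsection \ref{sub:cover} send saddles to saddles, since pullback of quadratic differentials is linear and injective.

The covectors $Dh_1,\dots,Dh_p$ are independent. We can therefore choose $C^2$ coordinates $w=(v,y,z)\in\RR^p\times\RR^k\times\RR^l$ centered at $Y$ such that
$$v_j=a_j(h_j-r)\qquad(1\leq j\leq p)$$
and $V$ is tangent to $\{v=z=0\}$. After a linear change in $y$, we also have
\begin{equation}\label{eq:adapted}
a_0Dh_0=-\sum_{j=1}^p Dv_j\ \text{ at } Y,\qquad a_0\big(h_0(0,y,0)-r\big)=-|y|^2+o(|y|^2).
\end{equation}
We call such coordinates \emph{adapted}.

\begin{lem}\label{lem:notcenter}
In a saddle, $Y$ is not a circumcenter of $\{X_0,\dots,X_p\}$.
\end{lem}

\begin{proof}
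Consider a point with $|y|=t$, $z=0$ and $v_j=-t^2/(2p)$ for all $j$. There $h_j<r$ for $j\geq1$, and $a_0(h_0-r)=-t^2/2+o(t^2)$ is negative when $t$ is small.
\end{proof}

\section{Punctured spheres}

\subsection{Forgetting marked points}

For a set $J$ of four marked points, let $\pi_J:\T_{0,n}\to\T_{0,4}$ be the map which forgets the others. It is a holomorphic submersion and does not increase distances. Given $Y\in\T_{0,n}$ and a point $\bar X\neq\pi_J(Y)$ of $\T_{0,4}$, the \emph{lift} of $\bar X$ at $Y$ is the point $X\in\T_{0,n}$ obtained by marking the images of all the marked points of $Y$ under the Teichm\"uller map $\pi_J(Y)\to\bar X$. If $Y\in\PP_n$ and $\bar X\in\PP_4$, then $X\in\PP_n$.

\begin{prop}\label{prop:flat}
If $X$ is the lift of $\bar X$ at $Y$, then $h_X$ and $h_{\bar X}\circ\pi_J$ agree to second order at $Y$.
\end{prop}

\begin{proof}
Let $r=d(\bar X,\pi_J(Y))$ and let $q$ be the terminal differential of the Teichm\"uller map $\bar X\to\pi_J(Y)$. It has simple poles at $J$ and no zeros. The Teichm\"uller disk of $q$ in $\T_{0,n}$ contains $X$ and $Y$, and $\pi_J$ maps it isometrically onto $\T_{0,4}$.

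The function $e=h_X-h_{\bar X}\circ\pi_J$ is non-negative, is $C^2$ near $Y$, and vanishes on this disk. Hence $De=0$ at $Y$ and the Hessian of $e$ is positive semi-definite there. It suffices to show that the Hessian vanishes on a spanning set of vectors. It does so on the vectors tangent to the disk, so we only need to consider motions of a single marked point outside $J$.

Take a natural coordinate $\zeta$ for $q$ centered at that point. For $b\in\mathbb C$, let $Y_t$ be obtained from $Y$ by moving the point from $0$ to $tb$. Since $\pi_J(Y_t)=\pi_J(Y)$, we have to prove that
\begin{equation}\label{eq:flat}
h_X(Y_t)\leq r+o(t^2).
\end{equation}

Let $\ell$ be the real linear function of $\zeta$ with $i\partial\ell=b$. Fix a smooth real function $\chi$ equal to $1$ on $(-\infty,-2]$ and to $0$ on $[-1,\infty)$. For large $L$, set
$$f(\zeta)=\ell(\zeta)\,\chi\!\left(\frac{\log|\zeta|}{L}\right),\qquad u=i\partial f,\qquad\theta=\frac14\Delta f.$$
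Then $u=b$ near $0$, and $\bar\partial u=i\theta$ with $\theta$ real. The second derivatives of $f$ are supported in the annulus $e^{-2L}\leq|\zeta|\leq e^{-L}$, where they are at most $C/(L|\zeta|)$. Thus
\begin{equation}\label{eq:energy}
\int\left(\theta^2+|\partial u|^2\right)|q|\leq\frac{C'}{L}
\end{equation}
with $C'$ independent of $L$. For small $t$, the map $\zeta\mapsto\zeta+tu$ extends by the identity to a diffeomorphism. Therefore $Y_t=[\mu_t]$, where
$$\mu_t=\frac{t\bar\partial u}{1+t\partial u}=it\theta-it^2\theta\,\partial u+O(t^3).$$

In natural coordinates, $X$ is given by the constant Beltrami coefficient $-\kappa$, where $\kappa=\tanh r$. The circle $|\nu+\kappa|=\kappa|1+\kappa\nu|$ passes through $0$ and is symmetric about the real axis. Near $0$ it has a parametrization $\nu(s)=is-cs^2+O(s^3)$, where $c$ depends only on $r$. The Beltrami coefficient $\nu_t=\nu(t\theta)$ takes its values on this circle. It follows that the identity map from $[\nu_t]$ to $X$ has dilatation $e^{2r}$, so $h_X([\nu_t])\leq r$.

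The function $\mu\mapsto h_X([\mu])$ is $C^1$ near $0$, with differential $\re\int\mu q$ at $0$. Since $\mu_t-\nu_t=t^2(c\theta^2-i\theta\,\partial u)+O(t^3)$ in $L^\infty$, we get
$$h_X(Y_t)\leq r+t^2\re\int\left(c\theta^2-i\theta\,\partial u\right)|q|+o(t^2).$$
By \eqref{eq:energy}, the integral is as small as we like when $L$ is large. As $Y_t$ does not depend on $L$, this proves \eqref{eq:flat}.
\end{proof}

\subsection{Buckling}

If $p$ rods of equal length are hinged end to end and laid out straight, then the two ends can be brought closer together while each rod is made longer, by letting the chain buckle. Near a cusp of $\T_{0,4}$, balls impose constraints of this kind.

\begin{prop}\label{prop:buckle}
Let $2\leq p\leq n-3$ and $r>0$. Then $\T_{0,n}$ contains a saddle of radius $r$ and index $p-1$ with $p+1$ points $X_j$.
\end{prop}

\begin{proof}
Normalize two marked points to be $0$ and $\infty$, and write $p+1$ of the others as $e^{x_0},\dots,e^{x_p}$. Let $Y$ be a point at which $x_j=j\delta$, where $\delta>0$ is small. Any remaining marked points are placed arbitrarily. The functions $s_j=x_j-x_{j-1}$, for $1\leq j\leq p$, are part of a holomorphic coordinate system near $Y$. Put $s_0=x_p-x_0=s_1+\dots+s_p$. Let $\pi_j$ be the map which remembers $0$, $\infty$ and the two points involved in $s_j$. These four points have cross-ratio $1-e^{-s_j}$.

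Identify $\T_{0,4}$ with the half-plane $\re\Lambda>0$ with metric $|d\Lambda|/(2\re\Lambda)$. The cross-ratio is the modular function $16e^{-\Lambda}-128e^{-2\Lambda}+\cdots$. We may thus arrange that $\pi_j=\Lambda(s_j)$ near $Y$, where $\Lambda(s)+\log s$ is holomorphic near $s=0$ and real for $s>0$. As $s\searrow0$,
\begin{equation}\label{eq:cusp}
\Lambda(s)\to\infty,\qquad\Lambda'(s)\sim-\frac1s,\qquad\Lambda''(s)\sim\frac1{s^2}.
\end{equation}
Let $\bar X_0=e^{2r}\Lambda(p\delta)$, and let $\bar X_j=e^{-2r}\Lambda(\delta)$ for $j\geq1$. Let $X_j$ be the lift of $\bar X_j$ at $Y$ with respect to $\pi_j$. By Proposition \ref{prop:flat}, we can check the definition of a saddle on the functions $\bar h_j=h_{\bar X_j}\circ\pi_j$.

Since $\Lambda'<0$, the covector $D\bar h_0$ is a positive multiple of $\re Ds_0$, while $D\bar h_j$ is a negative multiple of $\re Ds_j$ for $j\geq1$. So there is exactly one relation between them, and its coefficients are positive. They all vanish on the tangent space $V$ to the slice
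$$s_j=\delta+iy_j\quad(1\leq j\leq p),\qquad y_j\in\RR,\qquad y_1+\dots+y_p=0,$$
along which we keep the other coordinates fixed. On this slice $\bar h_0$ is constant.

The metric is invariant under scaling and conjugation. Hence for $\Lambda_0>0$, the distance from $e^{-2r}\Lambda_0$ to $\Lambda_0(1+a+ib)$ is
$$r+\frac a2+C_rb^2+O\left(a^2+|b|^3\right),$$
where $C_r$ depends only on $r$. On the slice, for $j\geq1$, this gives
$$\bar h_j=r+\left(C_r\frac{\Lambda'(\delta)^2}{\Lambda(\delta)^2}-\frac{\Lambda''(\delta)}{4\Lambda(\delta)}\right)y_j^2+O\left(|y_j|^3\right).$$
By \eqref{eq:cusp}, the coefficient of $y_j^2$ is negative once $\delta$ is small enough. Therefore the Hessian of $\sum a_j\bar h_j$ is negative definite on $V$.
\end{proof}

\begin{cor}\label{cor:saddles}
In cases \emph{(i)} and \emph{(ii)}, for every $r>0$, the space $\T$ contains a saddle of radius $r$ and index $k$. It also contains a saddle of radius $r$ with three points $X_j$.
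\end{cor}

\begin{proof}
In both cases $\T$ contains a copy of $\T_{0,k+4}$ by Subsection \ref{sub:cover}. Take $p=k+1$ for the first statement and $p=2$ for the second.
\end{proof}

\subsection{Three points}

A saddle is a critical point which is not a minimum. An argument by invariance of domain turns it into a triple with two minima.

\begin{proof}[Proof of Theorem \ref{thm:three}]
Let $N\geq4$ be the real dimension of $\T=\T_{g,n}$. Let $\mathcal U\subset\T^3$ be the set of triples whose circumradius lies in $I$ and is greater than half their diameter. This set is open. To see that it is non-empty, consider equilateral triangles in a Teichm\"uller disk. Their circumradius in $\T$ takes every positive value. It exceeds half the side length, for otherwise a circumcenter would be the midpoint of all three sides.

Let $\mathcal C$ be the set of tuples $(Y,\xi_0,\xi_1,\xi_2,r)$, where $r\in I$ and the $\xi_j$ are covectors at $Y$ such that
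$$\xi_0+\xi_1+\xi_2=0,\qquad\|\xi_0\|+\|\xi_1\|+\|\xi_2\|=1,$$
and $\xi_1,\xi_2$ are linearly independent over $\RR$. Then $\mathcal C$ is a topological manifold of dimension $3N$, and it is connected because $N\geq3$. The formula $X_j=X(\xi_j/\|\xi_j\|,r)$ defines a continuous map $\Pi:\mathcal C\to\T^3$.

Suppose that every triple in $\mathcal U$ has a unique circumcenter $Y$. By properness, $Y$ is then a continuous function of the triple. Let $r$ be the circumradius. Since $Y$ minimizes $\max_jh_j$, the convex hull of the covectors $Dh_j$ with $h_j(Y)=r$ contains $0$. These are unit covectors, and no two of them are opposite because the diameter is less than $2r$. So all three indices occur, any two of the $Dh_j$ are independent, and there are unique $a_j>0$ of sum $1$ with $\sum a_jDh_j=0$. Setting $\xi_j=a_jDh_j$, we obtain a continuous map $\sigma:\mathcal U\to\mathcal C$ such that $\Pi\circ\sigma$ is the identity. By invariance of domain, $\sigma(\mathcal U)$ is open.

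On the other hand, $\sigma(\mathcal U)$ is the set of tuples for which $Y$ is a circumcenter of the corresponding triple. Indeed, such a triple has circumradius $r$, and its diameter is less than $2r$ since no two of the $\xi_j$ point in opposite directions. This is a closed condition, so $\sigma(\mathcal U)=\mathcal C$.

But Corollary \ref{cor:saddles} gives a saddle with three points and radius in $I$. It defines a point of $\mathcal C$, which is not in $\sigma(\mathcal U)$ by Lemma \ref{lem:notcenter}. This is a contradiction.
\end{proof}

\section{Polygons}

The saddles above move into the thin part as $r\to0$. We now find saddles of every radius at one fixed surface.

\subsection{Diagonals}

We represent points of $\PP_n$ by ideal polygons in the hyperbolic plane.

\begin{prop}\label{prop:polygon}
Let $m\geq3$ and $n\geq2m$. Let $Y\in\PP_n$ be a regular $2m$-gon with $n-2m$ additional marked points on its boundary. For every $r>0$, there is a saddle of radius $r$ and index $m-2$ at $Y$, with $m$ points $X_j$. If $n=2m$, these points form one orbit under cyclic relabelling of the vertices.
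\end{prop}

\begin{proof}
Number the $2m$ vertices cyclically. For a polygon in $\PP_n$, let $L_j$ be the oriented geodesic from vertex $j$ to vertex $j+m$, and let $\theta_j\in(0,\pi)$ be the angle between $L_j$ and $L_{j+1}$. Then $\theta_{j+m}=\theta_j$, and $\theta_j=\pi/m$ at $Y$.

The angle $\theta_j$ is a smooth coordinate on the Teichm\"uller space $\PP_4\cong\RR$ of the four endpoints of $L_j$ and $L_{j+1}$. Let $\bar X_j$ be the point of that line at distance $r$ from the image of $Y$, on the side where $\theta_j<\pi/m$. Let $X_j$ be its lift at $Y$. This construction is compatible with cyclic relabelling, which proves the last assertion. By Proposition \ref{prop:flat}, $h_{X_j}$ agrees to second order at $Y$ with $\varphi(\theta_j)$, where $\varphi$ is a smooth function independent of $j$ with $\varphi'(\pi/m)>0$. It is thus enough to check the definition of a saddle for the functions $\theta_1,\dots,\theta_m$.

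In the hyperboloid model, $L_j$ has a unit normal vector
$$\mathbf n_j=(\cosh y_j\cos\beta_j,\ \cosh y_j\sin\beta_j,\ \sinh y_j),$$
where $\beta_{j+m}=\beta_j+\pi$ and $y_{j+m}=-y_j$. We may assume that $\beta_j=j\pi/m$ and $y_j=0$ at $Y$. The angles are given by
$$\cos\theta_j=\cosh y_j\cosh y_{j+1}\cos(\beta_{j+1}-\beta_j)-\sinh y_j\sinh y_{j+1}.$$
At $Y$ we therefore have $D\theta_j=D\beta_{j+1}-D\beta_j$, and the only relation between these covectors is $\sum_{j=1}^mD\theta_j=0$. They vanish along the family in which only the $y_j$ vary. On that family,
$$\sum_{j=1}^m\theta_j=\pi-\frac1{\sin(\pi/m)}\sum_{j=1}^m\left(\cos(\pi/m)\,y_j^2-y_jy_{j+1}\right)+O\left(|y|^4\right).$$
The quadratic form on the right is diagonalized by the sequences $y_j=e^{i\pi jb/m}$, where $b$ runs through the odd residues modulo $2m$. Its eigenvalues are $\cos(\pi/m)-\cos(b\pi/m)$, which are positive unless $b=\pm1$. Hence the Hessian of $\sum\theta_j$ is negative definite on a subspace of dimension $m-2$.
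\end{proof}

\begin{remark}
For the hexagon, three balls already have disconnected intersection. Indeed, the ball of radius $r$ about $X_j$ lies in $\{\theta_j<\pi/3\}$. The intersection of the three balls therefore misses the locus $\det(\mathbf n_1,\mathbf n_2,\mathbf n_3)=0$, where the diagonals are concurrent and the angles add up to $\pi$. This locus is the plane of punctured triangles described in \cite[Section 5]{Toy}. The intersection is non-empty by the proof of Lemma \ref{lem:notcenter}. It is also invariant under the relabelling $j\mapsto j+3$, which changes the sign of the determinant.
\end{remark}

\subsection{Finite orbits}

\begin{proof}[Proof of Theorem \ref{thm:orbit}]
Let $Y$ be the curve $\omega^2=\zeta^{2g+2}-1$. Let $G$ be the group generated by $(\zeta,\omega)\mapsto(\zeta,-\omega)$ and $(\zeta,\omega)\mapsto(e^{i\pi/(g+1)}\zeta,\omega)$, viewed as a group of mapping classes. The quotient $Y/G$ is a sphere with three branch values. Its Teichm\"uller space is a point, so $Y$ is the only fixed point of $G$.

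The embeddings $\PP_{2g+2}\to\T_{0,2g+2}\to\T_{g,0}$ send the regular polygon to $Y$, and $G$ acts on the image of $\PP_{2g+2}$ by cyclic relabelling. Proposition \ref{prop:polygon} with $m=g+1$ then gives a saddle of radius $r$ at $Y$ whose points $X_j$ form a $G$-orbit. By Lemma \ref{lem:notcenter}, $Y$ is not a circumcenter of this orbit.
\end{proof}

\subsection{Dimension two}

In a plane there is no room for a saddle.

\begin{proof}[Proof of Proposition \ref{prop:two}]
Let $H=\max_jh_{X_j}$ for a finite set $\{X_j\}$ with at least two elements. Call $j$ \emph{active} at $Y$ if $h_{X_j}(Y)=H(Y)$. Call $Y$ \emph{critical} if $0$ is in the convex hull of the active covectors $Dh_{X_j}$.

Every critical point $Y$ is a strict local minimum of $H$. Indeed, if two active covectors are opposite, then $H>H(Y)$ at all other points. If not, then $0$ lies in the interior of their convex hull, as the dimension is $2$, and $H$ increases to first order in every direction.

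We claim that the compact sets $\{H\leq c\}$ are connected. Given $Z_0\neq Z_1$, let $c$ be the infimum of the levels at which $Z_0$ and $Z_1$ lie in one component. A nested intersection of compact connected sets is connected, so they lie in one component $C$ of $\{H\leq c\}$. Suppose that $c>\max(H(Z_0),H(Z_1))$. No point of $C\cap\{H=c\}$ is critical, since it would be isolated in $C$. A partition of unity then gives a compactly supported vector field which vanishes at $Z_0$ and $Z_1$, and on which all active covectors are negative along $C\cap\{H=c\}$. Its flow pushes $C$ into $\{H<c\}$ in a short time. This contradicts the choice of $c$ and proves the claim.

The set of circumcenters is now connected and consists of isolated points, so it is a single point. The intersection $\{H<r\}$ of the balls is connected as well. Each ball is an open disk in a topological plane, so the intersection contains the inside of every Jordan curve that it contains. It is therefore a disk or empty.
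\end{proof}

\section{Universality}

By Corollary \ref{cor:saddles} and Proposition \ref{prop:polygon}, each of the spaces (i)--(iii) contains a saddle of index $k$ and of any given radius $r$. Fix one, with adapted coordinates $w=(v,y,z)$. We will show that tilting the ball about $X_0$ slightly lets us remove any round ball from the space of $y$-coordinates. All balls in $\T$ below have radius $r$.

\subsection{Zooming in on a saddle}

We rescale the coordinates by
$$\delta_t(v,y,z)=(t^2v,\,ty,\,t^2z),\qquad t\searrow0.$$
Let $\xi$ be a non-zero covector at $Y$ which vanishes on $V$, viewed as a linear function of $(v,z)$. Let $Q_\xi(y)$ be the quadratic term in the Taylor expansion of $\|\xi\|\,h_X(0,y,0)$, where $X=X(\xi/\|\xi\|,r)$. Given an affine function $A(y)=\alpha\cdot y+\beta$, put
$$\xi_t=\xi+t\,\alpha\cdot Dy,\qquad X_t=X\!\left(\frac{\xi_t}{\|\xi_t\|},\ r+\frac{t^2\beta}{\|\xi_t\|}\right).$$

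\begin{lem}\label{lem:zoom}
As $t\to0$, we have
$$t^{-2}\|\xi_t\|\left(h_{X_t}\circ\delta_t-r\right)\longrightarrow\xi(v,z)+Q_\xi(y)+A(y)$$
in $C^1$ on compact sets.
\end{lem}

\begin{proof}
The function $\|\xi_t\|(h_{X_t}-r)$ has value $t^2\beta$ and differential $\xi_t$ at $Y$. Since $X_t\to X$, Theorem \ref{thm:rees} shows that its second derivatives converge uniformly near $Y$ to those of $\|\xi\|h_X$. Apply Taylor's formula to the function and to its first derivatives. After rescaling, the only second-order terms that survive are those involving $y$ alone.
\end{proof}

In the same way, the points $X^{\pm}_{i,t}=X(\pm Dy_i/\|Dy_i\|,\ r-t/\|Dy_i\|)$ satisfy
$$t^{-1}\|Dy_i\|\left(h_{X^\pm_{i,t}}\circ\delta_t-r\right)\longrightarrow\pm y_i-1$$
in $C^1$ on compact sets.

Write $Q_i^\pm$ for $Q_{\pm Dz_i}$, and fix $M>0$ such that $|Q_i^\pm|<M$ on $[-1,1]^k$ for all $i$. To a non-empty finite set $\A$ of affine functions of $y$, we associate a finite family $\mathcal F_t(\A)$ of balls. In the rescaled coordinates, each ball is the set where some function is negative, and these \emph{defining functions} converge to the following \emph{limit functions}:
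\begin{enumerate}[(a)]
\item $v_j$ for $1\leq j\leq p$, from the balls about $X_1,\dots,X_p$;
\item $A(y)-|y|^2-\sum_j v_j$ for $A\in\A$, from Lemma \ref{lem:zoom} with $\xi=a_0Dh_0$ and \eqref{eq:adapted};
\item $\pm z_i+Q_i^\pm(y)-M$ for $1\leq i\leq l$, from Lemma \ref{lem:zoom} with $\xi=\pm Dz_i$;
\item $\pm y_i-1$ for $1\leq i\leq k$, from the balls about $X^\pm_{i,t}$.
\end{enumerate}
Let $E(\A)$ be the set where all the limit functions are non-positive. The next lemma excludes pieces of the intersection that the rescaling does not see.

\begin{lem}\label{lem:confine}
Let $O$ be an open set containing $E(\A)$. For small $t$, the intersection of the closures of the balls in $\mathcal F_t(\A)$ lies in $\delta_t(O)$.
\end{lem}

\begin{proof}
The centers $X_{1,t}^+$ and $X_{1,t}^-$ converge to two points whose closed balls of radius $r$ meet only at $Y$. By properness, the intersection lies in any given neighborhood of $Y$ when $t$ is small. Let $w=(v,y,z)$ be a point of it, in the unscaled coordinates. Taylor's formula gives a constant $C$, independent of $t$ and $w$, such that
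\begin{gather*}
|y_i|\leq t+C|w|^2,\qquad|z_i|\leq Mt^2+C|w|^2,\\
0\leq-v_j\leq-(v_1+\dots+v_p)\leq C\left(t^2+t|w|+|w|^2\right).
\end{gather*}
Since $|w|$ is small, it follows that $|w|=O(t)$, and then that $v$ and $z$ are $O(t^2)$. So $\delta_t^{-1}(w)$ stays bounded. By the convergence of the defining functions, its accumulation points as $t\to0$ lie in $E(\A)$.
\end{proof}

\subsection{Failure of Helly's theorem}

\begin{proof}[Proof of Theorem \ref{thm:helly}]
Choose $\eta>0$ so small that $s$ closed Euclidean balls of radius $\eta$ cannot cover $(-1,1)^k$. Let $c$ range over a finite $\eta/2$-dense subset of $[-1,1]^k$, and let $\A$ consist of the affine functions $|y|^2-|y-c|^2+\eta^2$. The limit functions of type (b) are then
$$\eta^2-|y-c|^2-\sum_jv_j.$$
A point of $E(\A)$ would have $y\in[-1,1]^k$ and $|y-c|\geq\eta$ for all $c$, which is impossible. By Lemma \ref{lem:confine}, the family $\mathcal F_t(\A)$ has empty intersection for small $t$.

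Now take any $s$ of the limit functions. Some $y\in(-1,1)^k$ satisfies $|y-c|>\eta$ for all the points $c$ which occur among them. If $z=0$ and the $v_j$ are negative and close to $0$, then these $s$ functions are negative at $(v,y,z)$. The corresponding balls thus have a common point for small $t$. There are only finitely many choices to consider, so one value of $t$ works for all of them.
\end{proof}

\subsection{Stability}

We need a standard stability property of regions with corners. Two functions on a box $\B$ are \emph{$\eps$-close} if their difference has supremum norm and Lipschitz constant at most $\eps$.

\begin{lem}\label{lem:stable}
Let $g_1,\dots,g_s$ be $C^1$ functions on a compact box $\B$, and let $G=\max g_i$. Suppose that $G>0$ on $\partial\B$, and that at each zero of $G$ the differentials of those $g_i$ which vanish are independent. Then there is an $\eps>0$ such that, whenever each $\tilde g_i$ is $\eps$-close to $g_i$, the subsets $\{\max\tilde g_i<0\}$ and $\{G<0\}$ of $\B$ are homeomorphic.
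\end{lem}

\begin{proof}
By a partition of unity and compactness, there are a smooth vector field $\Xi$ and a number $\gamma>0$ with the following properties. We have $G>3\gamma$ on $\partial\B$, and $Dg_i(\Xi)\geq1$ wherever $G\leq3\gamma$ and $g_i\geq-3\gamma$. The flow of $\Xi$ identifies the shell $S=\{|G|\leq\gamma\}$ with $\{G=0\}\times[-\gamma,\gamma]$.

Take $\eps<\gamma$ with $\eps\max|\Xi|<1$, and let $\tilde G=\max\tilde g_i$. If $\tilde g_i=\tilde G$ at a point of $S$, then $g_i>-3\gamma$ there. Hence $\tilde G$ is strictly increasing along the flow lines in $S$. It is negative where $G\leq-\gamma$ and positive where $G\geq\gamma$. So its zero set is the graph of a continuous function on $\{G=0\}$, and sliding along flow lines gives the homeomorphism.
\end{proof}

\subsection{Realizing a complex}

Let $K$ be a finite simplicial complex in $\RR^k$. After scaling, it lies in $(-1,1)^k$. It has a compact regular neighborhood in $(-1,1)^k$ with smooth boundary \cite{Hirsch}. Write this neighborhood as $\{\phi\leq0\}$, where $\phi:\RR^k\to\RR$ is smooth, is constant outside a compact set, and has $0$ as a regular value. Multiplying $\phi$ by a small constant, we may assume that $|\phi|\leq1$ and $\|D^2\phi\|\leq1$. The open set $\{\phi<0\}$ is homotopy equivalent to $K$. Let
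$$\B=\left\{\,|v_j|\leq3,\ |y_i|\leq2,\ |z_i|\leq3M\,\right\}.$$

\begin{prop}\label{prop:model}
There are a finite set $\A$ of affine functions and a number $\eps'>0$ with the following properties. The set $E(\A)$ lies in the interior of $\B$. If each limit function is replaced by any function $\eps'$-close to it on $\B$, then the subset of $\B$ where all the new functions are negative is homotopy equivalent to $K$.
\end{prop}

\begin{proof}
First consider the system made of the functions (a), (c), (d) and the single function
$$g_*=\phi(y)-\sum_jv_j.$$
Let $\Omega$ be the set where they are all negative. It projects onto $\{\phi<0\}$. The fiber over $y$ is the product of the open simplex $\{v_j<0,\ \sum v_j>\phi(y)\}$ with the intervals $(Q_i^-(y)-M,\,M-Q_i^+(y))$. Thus $\Omega$ is homeomorphic to $\{\phi<0\}\times\RR^{p+l}$.

This system satisfies the hypotheses of Lemma \ref{lem:stable} on $\B$. Indeed, a point where all the functions are non-positive has $\phi(y)\leq0$, and it lies in the interior of $\B$. No function of type (d) vanishes there. For each $i$, at most one of the two functions of type (c) vanishes, and no other vanishing function involves $z_i$. Finally, if $g_*$ and all the $v_j$ vanish, then $\phi(y)=0$ and so $D\phi\neq0$. Let $\eps$ be the constant given by the lemma.

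It remains to approximate $g_*$ by a maximum of functions of type (b). For $c\in\RR^k$, let $A_c$ be the first-order Taylor polynomial of $\phi(y)+|y|^2$ at $c$, and let $g_c$ be the corresponding function of type (b). Then
$$g_c-g_*=\phi(c)+D\phi_c(y-c)-\phi(y)-|y-c|^2,$$
and since $\|D^2\phi\|\leq1$,
\begin{equation}\label{eq:para}
-\tfrac32|y-c|^2\leq g_c-g_*\leq-\tfrac12|y-c|^2,\qquad|D(g_c-g_*)|\leq3|y-c|.
\end{equation}
Choose $0<\eta<\min(1/2,\eps/7)$ and $0<\eps'<\eta^2/4$. Let $\A$ consist of the functions $A_c$, where $c$ ranges over a finite $\eta$-dense subset of $[-2,2]^k$.

On $E(\A)$ we have $|y_i|\leq1$ and $|z_i|\leq2M$. Using a point $c$ within $\eta$ of $y$, we also get $0\leq-v_j\leq-\phi(y)+\frac32\eta^2\leq2$. So $E(\A)$ lies in the interior of $\B$.

Now let $\tilde g_c$ be $\eps'$-close to $g_c$, and put $\tilde g_*=\max_c\tilde g_c$. By \eqref{eq:para},
$$-\tfrac32\eta^2-\eps'\leq\tilde g_*-g_*\leq\eps'$$
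on $\B$, and the maximum can only be attained by points $c$ with $|y-c|<2\eta$. Locally, then, $\tilde g_*-g_*$ is a maximum of functions with Lipschitz constant at most $6\eta+\eps'$. Since $\B$ is convex, $\tilde g_*$ is $\eps$-close to $g_*$. By Lemma \ref{lem:stable}, the set where all the new functions are negative is homeomorphic to $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:universal}]
Take $\A$ and $\eps'$ from Proposition \ref{prop:model}, and let $t$ be small. By Lemma \ref{lem:confine}, the intersection of the closures of the balls in $\mathcal F_t(\A)$ lies in the interior of $\delta_t(\B)$. On $\B$, the defining functions of these balls are $\eps'/2$-close to the limit functions. Hence the intersection of the balls is homotopy equivalent to $K$.
\end{proof}

\begin{remark}
The saddles of Proposition \ref{prop:polygon} sit at a point which does not depend on $r$. So in $\T_{g,0}$, every neighborhood of the curve $\omega^2=\zeta^{2g+2}-1$ contains finitely many balls whose intersection is disconnected. In particular, Whitehead's theorem on the convexity of all small balls near a point, which assumes a smooth and strongly convex norm, does not extend to the Teichm\"uller metric.
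\end{remark}

\subsection{Extremal length}

\begin{proof}[Proof of Theorem \ref{thm:el}]
Keep $\A$ and $t$ as in the previous proof, with $t$ so small that $\delta_t(\B)$ contains no center of a ball in $\mathcal F_t(\A)$. For such a center $X$ and a projective measured foliation $F$, let
$$b_F(Z)=\frac12\log\frac{\el(F,Z)}{\el(F,X)}.$$
Kerckhoff's formula \cite{Ker80} states that $h_X=\max_Fb_F$. By Gardiner's formula \cite{Gardiner}, $Db_F$ is given, up to sign, by the quadratic differential of norm $1$ with horizontal foliation $F$. By the Hubbard--Masur theorem \cite{HM}, it follows that $b_F$ and $Db_F$ are jointly continuous in $F$ and $Z$.

Enumerate the simple closed curves as $\alpha_1,\alpha_2,\dots$, and put $h_X^s=\max_{i\leq s}b_{\alpha_i}$. Curves are dense among projective measured foliations, so $h_X^s$ increases to $h_X$, uniformly on compact sets. Suppose that $Z_s\to Z\neq X$, that $F_s$ realizes the maximum $h_X^s(Z_s)$, and that $F_s\to F$ along a subsequence. Then the non-negative function $h_X-b_F$ vanishes at $Z$, and so does its differential. It follows that the Lipschitz constant of $(h_X^s-h_X)\circ\delta_t$ on $\B$ tends to $0$.

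Once $\alpha_1,\dots,\alpha_s$ fill the surface, $h_X^s$ is proper. The compact sets $\bigcap_X\{h_X^s\leq r\}$ decrease to the intersection of the closed balls, so they lie in the interior of $\delta_t(\B)$ for large $s$. We may therefore replace each $h_X$ by $h_X^s$ and apply Proposition \ref{prop:model} again. The set $\bigcap_X\{h_X^s<r\}$ is homotopy equivalent to $K$, and it has the required form.
\end{proof}

\subsection{Limits and questions}\label{sub:limits}

Let $n_0=3g-3+n$. The space $\T_{g,n}$ is a contractible Stein manifold of dimension $n_0$, and each $h_X$ is plurisubharmonic on it \cite{Krushkal}, \cite{Miyachi}. A finite intersection $U$ of balls of equal radius is thus a sublevel set of a continuous plurisubharmonic exhaustion, hence a Runge domain. By Andreotti and Narasimhan \cite{AN}, $H_i(\T_{g,n},U)=0$ for $i>n_0$, and so $H_i(U)=0$ for $i\geq n_0$. The sphere of dimension $n_0$ therefore does not occur, and Theorem \ref{thm:universal} is false for $k>n_0$. For closed surfaces, the best value of $k$ lies between $2g-2$ and $3g-3$.

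Two other questions are not settled here. The number of balls in Theorem \ref{thm:universal} grows with the complex, and we do not know whether three balls suffice if the genus is allowed to grow instead. Also, the sets constructed above are not convex, and they do not decide whether $\PP_6$ is exhausted by compact convex sets.

\begin{thebibliography}{CCF+17}

\bibitem[AN62]{AN}
A.~Andreotti and R.~Narasimhan, \emph{A topological property of Runge pairs}, Ann. of Math. (2) \textbf{76} (1962), 499--509.

\bibitem[CCF+17]{Toy}
Y.~Chen, R.~Chernov, M.~Flores, M.~Fortier Bourque, S.~Lee, and B.~Yang, \emph{Toy Teichm\"uller spaces of real dimension 2: the pentagon and the punctured triangle}, arXiv:1704.04331.

\bibitem[Ear77]{Earle}
C.J. Earle, \emph{The Teichm\"uller distance is differentiable}, Duke Math. J. \textbf{44} (1977), 389--397.

\bibitem[ES86]{ES}
H.~Edelsbrunner and R.~Seidel, \emph{Voronoi diagrams and arrangements}, Discrete Comput. Geom. \textbf{1} (1986), 25--44.

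\bibitem[FBR18]{FBR}
M.~Fortier Bourque and K.~Rafi, \emph{Non-convex balls in the Teichm\"uller metric}, J. Differential Geom. \textbf{110} (2018), 379--412.

\bibitem[Gar84]{Gardiner}
F.P. Gardiner, \emph{Measured foliations and the minimal norm property for quadratic differentials}, Acta Math. \textbf{152} (1984), 57--76.

\bibitem[Hir62]{Hirsch}
M.W. Hirsch, \emph{Smooth regular neighborhoods}, Ann. of Math. (2) \textbf{76} (1962), 524--530.

\bibitem[HM79]{HM}
J.~Hubbard and H.~Masur, \emph{Quadratic differentials and foliations}, Acta Math. \textbf{142} (1979), 221--274.

\bibitem[Hub06]{Hubbard}
J.H. Hubbard, \emph{Teichm\"uller theory and applications to geometry, topology, and dynamics}, vol.~1, Matrix Editions, 2006.

\bibitem[Ker80]{Ker80}
S.P. Kerckhoff, \emph{The asymptotic geometry of Teichm\"uller space}, Topology \textbf{19} (1980), 23--41.

\bibitem[Ker83]{Ker83}
S.P. Kerckhoff, \emph{The Nielsen realization problem}, Ann. of Math. (2) \textbf{117} (1983), 235--265.

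\bibitem[Kra59]{Kravetz}
S.~Kravetz, \emph{On the geometry of Teichm\"uller spaces and the structure of their modular groups}, Ann. Acad. Sci. Fenn. Ser. A I \textbf{278} (1959).

\bibitem[Kru92]{Krushkal}
S.L. Krushkal, \emph{The Green function of Teichm\"uller spaces with applications}, Bull. Amer. Math. Soc. \textbf{27} (1992), 143--147.

\bibitem[LR11]{LR}
A.~Lenzhen and K.~Rafi, \emph{Length of a curve is quasi-convex along a Teichm\"uller geodesic}, J. Differential Geom. \textbf{88} (2011), 267--295.

\bibitem[Mar22]{Markovic}
V.~Markovi\'c, \emph{Non-uniqueness of minimal surfaces in a product of closed Riemann surfaces}, Geom. Funct. Anal. \textbf{32} (2022), 31--52.

\bibitem[Mas75]{Masur}
H.~Masur, \emph{On a class of geodesics in Teichm\"uller space}, Ann. of Math. (2) \textbf{102} (1975), 205--221.

\bibitem[Miy18]{Miyachi}
H.~Miyachi, \emph{Pluripotential theory on Teichm\"uller space I: Pluricomplex Green function}, arXiv:1810.04339.

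\bibitem[MSS22]{MSS}
V.~Markovi\'c, N.~Sagman, and P.~Smillie, \emph{Unstable minimal surfaces in $\RR^n$ and in products of hyperbolic surfaces}, arXiv:2206.02938.

\bibitem[Ree02]{Rees}
M.~Rees, \emph{Teichm\"uller distance for analytically finite surfaces is $C^2$}, Proc. London Math. Soc. (3) \textbf{85} (2002), 686--716.

\bibitem[Roy71]{Royden}
H.L. Royden, \emph{Automorphisms and isometries of Teichm\"uller space}, Advances in the theory of Riemann surfaces, Ann. of Math. Studies 66, Princeton University Press, 1971, pp.~369--383.

\bibitem[Wol87]{Wolpert}
S.A. Wolpert, \emph{Geodesic length functions and the Nielsen problem}, J. Differential Geom. \textbf{25} (1987), 275--296.

\end{thebibliography}

\end{document}
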